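\documentclass[reqno,twoside,12pt]{amsart}
\usepackage{fullpage,amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\O{\mathcal O}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\W{\mathcal W}
\def\eps{\varepsilon}
\def\Wz{W^{1,2}_0(\O)}
\def\Lip{\mathrm{Lip}_0(\O)}
\def\Tr{\mathrm{Tr}\,}
\def\dv{\mathrm{div}_\mu}
\newcommand{\one}{\mathbf 1}

\title[Maximal $L^2$ regularity in arbitrary open sets]{Maximal $L^2$ regularity for Dirichlet problems in arbitrary open subsets of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be the Ornstein--Uhlenbeck operator of a nondegenerate Gaussian measure $\mu$ in a Hilbert space, and let $\O$ be any open set. We give a necessary and sufficient condition for the solution of $\lambda u-Lu=f$ in $\O$, $u=0$ on $\partial\O$, to belong to $W^{2,2}(\O,\mu)$ for every $f\in L^2(\O,\mu)$. The condition is the existence of one positive barrier satisfying a pointwise inequality, and the constants in the equivalence are absolute. It comes from a comparison principle for the second derivatives of solutions. We also prove that the one-sided bound $Ld\le\kappa$ on the distance from the boundary is sufficient, with no smoothness of the boundary and with an explicit constant, which is optimal for $\kappa=0$. This contains the theorem of Da Prato and Lunardi.
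\end{abstract}

\maketitle

\section{Introduction}

For elliptic equations in infinitely many variables, much less is known about regularity up to the boundary than about regularity in the whole space. The classical proofs flatten the boundary in finitely many charts and then use singular integrals. The resulting constants grow with the dimension and are lost in the limit.

Let $\mu$ be a centered nondegenerate Gaussian measure with covariance $Q$ in a separable Hilbert space $X$, and let
$$LU(x)=\Tr[QU''(x)]-\langle x,U'(x)\rangle_X$$
be the associated Ornstein--Uhlenbeck operator. In the whole space its domain in $L^2(X,\mu)$ is $W^{2,2}(X,\mu)$, see \cite{Bo}. For the Neumann problem in convex sets, $W^{2,2}$ regularity is studied in \cite{DPL15,Ca,ACF}. This paper is about the Dirichlet problem
\begin{equation}\label{Dir}
\lambda u-Lu=f\ \text{ in }\O,\qquad u=0\ \text{ on }\partial\O,
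\end{equation}
with $\lambda>0$ and $f\in L^2(\O,\mu)$. Interior regularity is proved in \cite{DPL10}, and the Sobolev spaces with zero boundary values are studied in \cite{AMM}. Regularity up to the boundary was obtained by Da Prato and Lunardi \cite[Thm.~4.5]{DPL13}, whose operator is $L/2$. They consider $\O=\{G<0\}$, where $G$ is nondegenerate, is of class $C^{2+\alpha}$ along the Cameron--Martin space, and has bounded first and second derivatives in a strip $\{|G|\le\delta\}$. They also require a uniform one-sided bound on the Gaussian mean curvatures of the cylindrical approximations of $\O$. Under these assumptions $u\in W^{2,2}(\O,\mu)$.

For the Laplacian in $\R^n$ there are sharp conditions in terms of capacities and multipliers, see \cite{MS,CM,ACCFM}, and criteria such as \cite{Pa}. These concern Lipschitz domains, and their constants depend on $n$.

Our first result characterizes the open sets in which maximal regularity holds, with no assumption on the boundary. Let $Rf$ be the weak solution of \eqref{Dir} with $\lambda=1$. We prove in Theorem \ref{Th:iff} that \emph{$Rf\in W^{2,2}(\O,\mu)$ for every $f\in L^2(\O,\mu)$ if and only if there are a positive $g\in L^2(\O,\mu)$ and $K>0$ such that $w=Rg$ belongs to $W^{2,2}(\O,\mu)$ and}
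\begin{equation}\label{barrier}
R\bigg(\frac{|D^2w|^2+g^2}{w}\bigg)\le K^2g\quad\text{a.e. in }\O .
\end{equation}
Here $|D^2w|$ is the Hilbert--Schmidt norm of the Hessian along the Cameron--Martin space. The best $K$ is equivalent, up to absolute constants, to $1+\|D^2R\|$. So a bound for the singular integral $D^2R$ reduces to a pointwise inequality for one function and a positive operator. The statement is modeled on Ancona's characterization of the Hardy inequality by strong barriers \cite{An}. Its main ingredient is the comparison principle
\begin{equation}\label{compintro}
\|D^2Rf\|_{L^2}\le12\bigg(\|f\|_{L^2}+\Big\|\frac{R|f|}{w}\,\big(|D^2w|^2+g^2\big)^{1/2}\Big\|_{L^2}\bigg),
\end{equation}
valid for every positive $g$ with $w=Rg\in W^{2,2}(\O,\mu)$. It implies, for instance, that in any open set all solutions with bounded data are in $W^{2,2}(\O,\mu)$ as soon as $R1$ is. We do not know whether $g=1$ can always be used in the criterion for $L^2$ data.

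Our second result is geometric. Let $d$ be the Cameron--Martin distance from the complement of $\O$. If $Ld\le\kappa$ weakly in $\O$, then by Theorem \ref{Th:curv}
\begin{equation}\label{sharp}
\|D^2u\|_{L^2}^2+(1+2\lambda)\|Du\|_{L^2}^2+\lambda^2\|u\|_{L^2}^2\le\bigg(1+\frac{\kappa(\kappa+\sqrt{\kappa^2+4\lambda})}{\lambda}\bigg)\|f\|_{L^2}^2 .
\end{equation}
The hypothesis is a weak form of the lower bound $-\kappa$ for the Gaussian mean curvature, and it allows edges and corners. It follows from the assumptions of \cite{DPL13}, without using the bound on $D^2G$ or its H\"older continuity. In $\R^n$, superharmonicity of $d$ is a known way to express mean convexity \cite{LLL,DD}. There one can exhaust $\O$ by smooth mean convex sets and apply Reilly's formula \cite{Re}. We have no such exhaustion in infinite dimensions.

Both results are proved without boundary integrals, in two steps.

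\vspace{2mm}
{\em Step 1.} We write the unknown as $pv$, where the weight $p$ is positive in the whole space, and we prove estimates for $v$ that do not depend on the dimension.

\vspace{2mm}
{\em Step 2.} We let $p$ tend to a supersolution that vanishes outside $\O$, and we recover the Dirichlet problem in the limit.

\vspace{2mm}
In Step 1 the Bochner formula for the measure $p^2\mu$ contains a term with no sign. We control it by a weighted form of the inequality of Lions and Villani \cite{LV}. In Step 2 the limit of $p$ is the barrier $w$ for the first result, and a function of $d$ for the second. In the second case we need to regularize $d$ while keeping the curvature bound for its level sets. This is an infinite dimensional analogue of the Oka lemma for mean convex sets \cite{HL}, and we obtain it by applying the Ornstein--Uhlenbeck semigroup to $e^{-kd}$. The necessity of \eqref{barrier} follows from a minimax argument, in the spirit of the converse of the Schur test \cite{Ga} and of the construction of weights in \cite{RdF}.

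The last section contains examples. We treat $C^2$ sets, for which \eqref{sharp} with $\kappa=0$ is equivalent to nonnegative Gaussian mean curvature, the sets of \cite{DPL13}, sets with edges, and a cone whose mean curvature is unbounded from below.

\section{Notation and preliminaries}

\subsection{The whole space}
Let $(e_k)$ be an orthonormal basis of $X$ with $Qe_k=\lambda_ke_k$. Set $x_k=\langle x,e_k\rangle_X$ and $\xi_k=x_k/\sqrt{\lambda_k}$, and let $P_n$ be the projection on the span of $e_1,\dots,e_n$. The vectors $\sqrt{\lambda_k}e_k$ form an orthonormal basis of the Cameron--Martin space $H$. We denote by $D_k$ the derivatives along them, so that $L=\sum_k(D_{kk}-\xi_kD_k)$. The gradient and Hessian along $H$ are $D$ and $D^2$, and $\dv$ is the adjoint of $-D$. A dot denotes the scalar product of $H$, and $|\cdot|$ denotes both the norm of $H$ and the Hilbert--Schmidt norm. We write $\int$ for the integral over $X$ with respect to $\mu$, and $\|\cdot\|$ for the norm of $L^2=L^2(X,\mu)$. Also, $W^{k,2}=W^{k,2}(X,\mu)$.

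Let $\F$ be the set of functions $\varphi(\xi_1,\dots,\xi_n)$ with $\varphi\in C_b^\infty(\R^n)$. We use the following standard facts, see \cite[Ch.~5]{Bo}. The set $\F$ is dense in $W^{1,2}$ and $W^{2,2}$, and $D_k^*=\xi_k-D_k$ is bounded from $W^{1,2}$ to $L^2$. If $U\in W^{1,2}$ and $LU\in L^2$ in the weak sense, then $U\in W^{2,2}$ and
\begin{equation}\label{Boch}
\|D^2U\|^2+\|DU\|^2=\|LU\|^2 .
\end{equation}
A Borel function that is Lipschitz along $H$ belongs to $W^{1,2}$ and is a.e. G\^ateaux differentiable along $H$.

The semigroup generated by $L$ is
$$T_tF(x)=\int F(e^{-t}x+\tau y)\,\mu(dy),\qquad \tau=\sqrt{1-e^{-2t}}.$$
If $F$ is bounded, then $T_tF\in W^{2,2}$ has bounded gradient and Hessian. By combining $T_t$ with conditional expectations, a bounded $U\in W^{2,2}$ can be approximated in $W^{2,2}$ by elements of $\F$ that keep the upper and lower bounds of $U$ and any bound on $|DU|$. The same holds in $W^{1,2}$. If $F\in W^{1,2}$ and $|DF|\le1$, Gaussian concentration \cite{Le} shows that $e^{\theta F}\in L^1$ for all $\theta\in\R$, and that
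\begin{equation}\label{conc}
T_t(e^{\theta F})\le e^{\theta T_tF+\theta^2\tau^2/2},\qquad T_t\one_{\{F\le s\}}\le e^{-(T_tF-s)^2/2\tau^2}\ \text{ on }\{T_tF\ge s\}.
\end{equation}

\subsection{Sobolev spaces in open sets}
Let $\O\subset X$ be open and nonempty. Functions defined in $\O$ are extended by zero. Let $\Lip$ be the set of bounded Lipschitz functions whose support has positive distance from $\O^c$. As in \cite{AMM}, $\Wz$ is its closure in $W^{1,2}$.

The spaces $W^{1,2}(\O)$ and $W^{2,2}(\O)$ are defined by weak derivatives, as in \cite{DPL13}: $D_kU=V$ in $\O$ means $\int UD_k^*\zeta=\int V\zeta$ for all $\zeta\in\Lip$. Multiplication by $\zeta\in\Lip$ maps $W^{1,2}(\O)$ into $W^{1,2}$. Hence the chain rule holds in $W^{1,2}(\O)$, and the gradients of two functions agree a.e. where the functions agree. The product of a bounded element of $W^{1,2}(\O)$ and a bounded element of $\Wz$ is in $\Wz$. By truncation, if $U\in W^{1,2}$ and $|U|\le V\in\Wz$, then $U\in\Wz$.

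We say that $LU\le F$ in $\O$ if $\int(DU\cdot D\zeta+F\zeta)\ge0$ for all nonnegative $\zeta\in\Wz$, and similarly for equalities. The weak solution of \eqref{Dir} is the unique $u\in\Wz$ such that $Lu=\lambda u-f$ in $\O$. The set of solutions, as $f$ ranges in $L^2(\O)$, does not depend on $\lambda$.

The solution operator $R$ for $\lambda=1$ is a symmetric, injective, positivity preserving contraction of $L^2(\O)$. It extends to nonnegative measurable functions by monotone limits. If $g>0$ a.e. in $\O$, then $Rg>0$ a.e. in $\O$. Indeed, for $A=\O\cap\{Rg=0\}$ we have $\int gR\one_A=0$, so $R\one_A=0$.

\begin{Definition}
The set $\O$ has \emph{maximal regularity} if $Rf\in W^{2,2}(\O)$ for all $f\in L^2(\O)$. In this case the closed graph theorem gives $M(\O):=\sup_{\|f\|\le1}\|D^2Rf\|<\infty$.
\end{Definition}

In \cite{DPL13} the boundary condition means that the null extension is in $W^{1,2}$. The next lemma shows that the two definitions agree for the sets considered there. Under other assumptions this is proved in \cite{AMM}.

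\begin{Lemma}\label{Le:supp}
{\rm(i)} Every $U\in W^{1,2}$ is the limit in $W^{1,2}$ of $\theta_jU$, where $0\le\theta_j\le1$ and $\theta_j$ vanishes outside a compact set.

{\rm(ii)} Let $\O=\{G<0\}$, where $G$ and all the $D_kG$ are continuous and $DG\ne0$ on $\{G=0\}$. Then every $U\in W^{1,2}$ that vanishes a.e. outside $\O$ is in $\Wz$.
\end{Lemma}
\begin{proof}
Choose positive $a_k\to\infty$ with $\sum a_k\lambda_k<\infty$. The function $N(x)=(\sum a_kx_k^2)^{1/2}$ is in $W^{1,2}$, has bounded gradient, and has compact sublevel sets. So (i) holds with $\theta_j=\min\{1,(2-N/j)_+\}$.

For (ii), use (i) and a finite Lipschitz partition of unity. We may then assume that $U$ vanishes outside a compact subset of an open ball in which either $G$, or one derivative $D_kG$, has no zeros. In the first case there is nothing to prove. In the second case choose $e=\pm e_k$ along which $G$ increases. For small $t>0$ the translate $U(\cdot+te)$ vanishes a.e. outside a compact subset of $\O$, so it is in $\Wz$. It tends to $U$ in $W^{1,2}$ as $t\to0$.
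\end{proof}

\section{Dimension free estimates}

\subsection{Estimates in the whole space}
For $\eps\in(0,1)$ let $\chi(t)=\chi_\eps(t)=\eps\log(1+e^{t/\eps})$. Then
\begin{equation}\label{chi}
t_+\le\chi\le t_++\eps,\qquad0<\chi'<1,\qquad t\chi'\le\chi,\qquad0<\chi\chi''\le(\chi')^2 .
\end{equation}
As $\eps\to0$ we have $\chi'-\one_{\{t>0\}}\to0$, $\chi''\to0$ and $\chi\chi''/\chi'\to0$, uniformly on $\{|t|\ge\delta\}$ for each $\delta>0$.

Let $\W$ be the set of bounded $W\in W^{2,2}$ with bounded gradient. Given $W\in\W$ and a bounded $v\in W^{2,2}$, we evaluate $\chi,\chi',\chi''$ at $W$ and set
\begin{equation}\label{def}
\begin{gathered}
p=\chi(W),\qquad U=pv,\qquad\B v=pLv+2Dp\cdot Dv,\qquad\Lambda=v\chi'LW+\B v,\\
E=pD^2v+Dv\otimes Dp+Dp\otimes Dv,\qquad S=v\chi'D^2W+E .
\end{gathered}
\end{equation}
Then $U\in W^{2,2}$ and
\begin{equation}\label{split}
D^2U=S+v\chi''DW\otimes DW,\qquad LU=\Lambda+v\chi''|DW|^2 .
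\end{equation}
The terms with $\chi''$ will concentrate on the boundary, while $S$ and $\Lambda$ will give the Hessian and the operator $L$ in $\O$.

\begin{Proposition}\label{Pr:est}
Let $v\ge0$, $a=\|\B v\|$ and $\omega=\max\{\|v\chi'D^2W\|,\|v\chi'LW\|\}$. Then
$$\|S\|\le a+7\omega,\qquad\big\|\,|Dp|\,|Dv|\,\big\|\le2a+8\omega .$$
\end{Proposition}
\begin{proof}
By approximation we may assume that $W,v\in\F$ and $\inf v>0$. Set
$$I=\|pD^2v\|,\qquad N=\big\|\,p|Dv|^2/v\,\big\| .$$
An integration by parts gives
$$N^2=\int p^2|Dv|^2Dv\cdot D\Big(-\frac1v\Big)=\int\frac1v\big(p|Dv|^2\B v+2p^2D^2v(Dv,Dv)\big)\le N(a+2I),$$
so that
\begin{equation}\label{LV}
N\le a+2I .
\end{equation}
This step holds for any positive $p\in\F$.

The operator $p^{-1}\B=L+2D\log p\cdot D$ is symmetric for the measure $p^2\mu$. Its integrated Bochner formula reads
\begin{equation}\label{wBoch}
a^2=I^2+\|pDv\|^2+2\|Dp\cdot Dv\|^2-2\int pD^2p(Dv,Dv).
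\end{equation}
We have $D^2p=\chi''DW\otimes DW+\chi'D^2W$, and $p\chi''(DW\cdot Dv)^2\le(Dp\cdot Dv)^2$ by \eqref{chi}. Hence
$$I^2\le a^2+2\int p\chi'D^2W(Dv,Dv)\le a^2+2\omega N\le a^2+2\omega a+4\omega I .$$
Thus $(I-2\omega)^2\le(a+2\omega)^2$, and therefore $I\le a+4\omega$ and $N\le3a+8\omega$.

Next,
$$|E|^2=p^2|D^2v|^2+D(p^2)\cdot D|Dv|^2+2|Dp|^2|Dv|^2+2(Dp\cdot Dv)^2 .$$
Integrating the second term by parts and using \eqref{wBoch}, we get
$$\|E\|^2=I^2+2\|Dp\cdot Dv\|^2-2\int pLp\,|Dv|^2\le a^2+2\int p\big(D^2p(Dv,Dv)-Lp\,|Dv|^2\big).$$
The terms with $\chi''$ in the last bracket add up to $\chi''\big((DW\cdot Dv)^2-|DW|^2|Dv|^2\big)\le0$. So
$$\|E\|^2\le a^2+4\omega N\le(a+6\omega)^2,$$
which gives the first estimate. The second follows from $\sqrt2\,|Dp|\,|Dv|\le|E|+p|D^2v|$.
\end{proof}

The mean curvature of the level sets of $W$ enters through
$$\M(W):=|DW|^2LW-D^2W(DW,DW)=|DW|^3\,\dv\frac{DW}{|DW|},$$
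the last expression being meaningful where $DW\neq0$. Note that $\M(\beta(W))=\beta'(W)^3\M(W)$ for smooth $\beta:\R\to\R$. The first formula below takes the place of Reilly's formula.

\begin{Proposition}\label{Pr:Reilly}
Let $J=|DW|^2Dv-(DW\cdot Dv)DW$ and $Z=D^2W\,DW-(LW)DW$. Then $J\cdot Dv\ge0$, and
\begin{equation}\label{Reilly}
\|S\|^2+\|DU\|^2=\|\Lambda\|^2+2\int\chi'\chi''v^2\M(W)-2\int\chi\chi''(J+vZ)\cdot Dv,
\end{equation}
\begin{equation}\label{flux}
\int v^2\chi''|DW|^2\le-\int\big(2v\B v+v^2\chi'LW\big).
\end{equation}
\end{Proposition}
\begin{proof}
Again we may assume that $W,v\in\F$. Insert \eqref{split} in \eqref{Boch}. The terms with $(\chi'')^2$ cancel, and we find
\begin{align*}
\|S\|^2+\|DU\|^2-\|\Lambda\|^2&=2\int v\chi''\big(|DW|^2\Lambda-S(DW,DW)\big)\\
&=2\int\chi'\chi''v^2\M(W)+2\int\chi\chi''v\big(|DW|^2Lv-D^2v(DW,DW)\big).
\end{align*}
The last bracket equals $\dv J-Z\cdot Dv$. Since $J\cdot DW=0$, we have $\int\chi\chi''v\,\dv J=-\int\chi\chi''J\cdot Dv$, and \eqref{Reilly} follows. To get \eqref{flux}, integrate the identity $L(pv^2)=v^2Lp+2v\B v+2p|Dv|^2$.
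\end{proof}

The functions $v$ will be supplied by the following lemma.

\begin{Lemma}\label{Le:solve}
Let $W\in\W$, let $b\in L^2$ have positive infimum, and let $z\in L^\infty$. There is $v\in W^{2,2}$ such that $\inf z\le v\le\sup z$ and
\begin{equation}\label{eqv}
\B v=b(v-z),\qquad\|pDv\|^2+\int pbv^2=\int pbzv .
\end{equation}
\end{Lemma}
\begin{proof}
The weight $p$ is bounded above and below by positive constants. By the Lax--Milgram theorem in $W^{1,2}\cap L^2(X,b\mu)$, there is $v$ such that $\int p^2Dv\cdot D\varphi+\int pb(v-z)\varphi=0$ for all $\varphi$ in this space. The test functions $(v-\sup z)_+$, $(\inf z-v)_+$ and $v$ give the bounds and the energy identity. The test functions $\varphi/p^2$, $\varphi\in\F$, give $Lv=(b(v-z)-2Dp\cdot Dv)/p\in L^2$. So $v\in W^{2,2}$.
\end{proof}

\subsection{Passage to the limit}
Consider now sequences $\eps_j\to0$, $W_j\in\W$ and $v_j\in W^{2,2}$, with $\sup_j\|v_j\|_\infty<\infty$. We denote by $p_j,U_j,S_j,\Lambda_j$ the quantities in \eqref{def}, and by $\chi_j',\chi_j''$ the derivatives of $\chi_{\eps_j}$ at $W_j$.

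\begin{Lemma}\label{Le:limit}
Let $w\in\Wz$ be positive a.e. in $\O$, with $Lw\le w$ in $\O$. Assume that $p_j\to w$ in $L^2$ and $Dp_j\to Dw$ in $L^2(\O)$. Assume also that $U_j\rightharpoonup u$ in $W^{1,2}$, and that $S_j\rightharpoonup S_\infty$ and $\Lambda_j\rightharpoonup\Lambda_\infty$ in $L^2$. Then $u\in\Wz\cap W^{2,2}(\O)$, and $D^2u=S_\infty$, $Lu=\Lambda_\infty$ in $\O$.
\end{Lemma}
\begin{proof}
Since $|u|\le w\sup_j\|v_j\|_\infty$, we have $u\in\Wz$. Fix $\zeta\in\Lip$ and $\delta>0$. Let $\eta$ be smooth, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. The functions $\zeta_j=\zeta\eta(p_j/\delta)$ tend to $\zeta^\delta=\zeta\eta(w/\delta)$ in $W^{1,2}$. For large $j$, $\zeta_j$ vanishes unless $W_j\ge\delta/2$. On that set $\chi_j''|DW_j|^2\le c_j|Dp_j|^2$, with $c_j\to0$. Hence $\zeta_jv_j\chi_j''|DW_j|^2\to0$ in $L^1$. Testing \eqref{split} with $\zeta_j$ and letting $j\to\infty$, we get
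\begin{equation}\label{weak}
\int D_ku\,D_i^*\zeta^\delta=\int(S_\infty)_{ik}\,\zeta^\delta,\qquad\int Du\cdot D\zeta^\delta=-\int\Lambda_\infty\zeta^\delta .
\end{equation}
Testing $Lw\le w$ with $\zeta^2/(w+\sigma)$, $\sigma>0$, gives
$$\int\frac{\zeta^2|Dw|^2}{(w+\sigma)^2}\le2\int\frac{|\zeta|\,|Dw|}{w+\sigma}\,|D\zeta|+\int\zeta^2 .$$
Therefore $\zeta|Dw|/w\in L^2(\O)$. It follows by dominated convergence that $\zeta^\delta\to\zeta$ in $W^{1,2}$ as $\delta\to0$. So \eqref{weak} holds with $\zeta$ in place of $\zeta^\delta$.
\end{proof}

\section{A necessary and sufficient condition}

In this section $\O$ is an arbitrary open set. We call $g\in L^2(\O)$ \emph{admissible} if $g>0$ a.e. in $\O$ and $w=Rg\in W^{2,2}(\O)$. For such $g$ we set
$$\Gamma=\Gamma_g=\big(|D^2w|^2+g^2\big)^{1/2}.$$
We first approximate $w$ by weights of the form $\chi(W)$. We cannot assume that $w$ has a $W^{2,2}$ extension to $X$, so we truncate it relative to a global majorant.

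\begin{Lemma}\label{Le:approx}
Let $g$ be admissible. There are $\eps_j\to0$ and $W_j\in\W$ such that $p_j\to w$ in $W^{1,2}$, and
$$\chi_j'D^2W_j\to\one_\O D^2w,\qquad\chi_j'LW_j\to\one_\O Lw\qquad\text{in }L^2 .$$
\end{Lemma}
\begin{proof}
Let $m\in W^{2,2}$ solve $m-Lm=1+g$ in $X$. By the maximum principle $m\ge1+w$. So $y=w/m$ belongs to $\Wz$, and $0\le y\le1$. Set
$$r=|Dm|^2/m,\qquad q=|Dw|^2/m .$$
Approximate $g$ in $L^2$ by nonnegative elements of $\F$, and apply \eqref{LV} with $p=1$ to the corresponding solutions. Fatou's lemma gives $r\in L^2$.

We claim that $q\in L^2$ as well. The function $q_k=\min\{q,k\}$ is a bounded element of $W^{1,2}(\O)$, so $yq_k$ is a test function for the equation of $w$. We have
$$Dw\cdot D(yq_k)=q_kq-yq_k\frac{Dw\cdot Dm}{m}+y\one_{\{q<k\}}\frac{2D^2w(Dw,Dw)-q\,Dw\cdot Dm}{m}.$$
Since $|Dw\cdot Dm|/m\le\sqrt{qr}$, it follows that
$$\int q_kq\le\int_\O q_k\big(|Lw|+2|D^2w|+2\sqrt{qr}\big).$$
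Using $2\sqrt{qr}\le q/2+2r$ and $q_k^2\le q_kq$, we obtain a bound for $\int q_kq$ that does not depend on $k$. This proves the claim. In particular $m|Dy|^2\le2(q+r)\in L^2$.

Let $s\in(0,1)$ be such that $\mu(y=s)=0$. Let $\theta$ be smooth and nondecreasing, with $\theta=0$ near $0$ and $\theta(t)=t$ for $t\ge s/2$. Set $V=m(\theta(y)-s)$. Then
$$DV=\theta'(y)Dw+(\theta(y)-y\theta'(y)-s)Dm .$$
For $\varphi\in\F$ we have $\theta'(y)\varphi\in\Wz$. Hence, weakly in $X$,
$$LV=\theta'(y)Lw+(\theta(y)-y\theta'(y)-s)Lm+\theta''(y)\,m|Dy|^2\in L^2 .$$
So $V\in W^{2,2}$. On $\{y\le s/2\}$ we have $V\le-s/2$. On $\{y>s/2\}$ the function $V$ coincides with $w-sm$, and so do the gradients, the Hessians and the values of $L$.

As $\eps\to0$, therefore, $\chi_\eps(V)\to(w-sm)_+$ in $W^{1,2}$, and in $L^2$
$$\chi_\eps'(V)D^2V\to\one_{\{y>s\}}(D^2w-sD^2m),\qquad\chi_\eps'(V)LV\to\one_{\{y>s\}}(Lw-sLm).$$
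As $s\to0$ these three limits tend to $w$, $\one_\O D^2w$ and $\one_\O Lw$, because $y>0$ a.e. in $\O$. For fixed $\eps$, the three quantities depend continuously on $V\in W^{2,2}$, and $\F\subset\W$ is dense in $W^{2,2}$. A diagonal sequence has the required properties.
\end{proof}

We can now prove the comparison principle \eqref{compintro}.

\begin{Proposition}\label{Pr:comp}
Let $g$ be admissible, and let $f\in L^2(\O)$ be such that $\Gamma R|f|/w\in L^2(\O)$. Then $Rf\in W^{2,2}(\O)$ and
$$\|D^2Rf\|\le12\big(\|f\|+\|\Gamma R|f|/w\|\big).$$
\end{Proposition}
\begin{proof}
Assume first that $f=zg$, where $z\ge0$ is bounded and vanishes outside $\O$. Set $u=Rf$ and $v=u/w$, which is bounded in $\O$. Take $\eps_j$, $W_j$ from Lemma \ref{Le:approx}. Let $v_j$ be given by Lemma \ref{Le:solve} with $b=b_j=g+1/j$, so that $0\le v_j\le\|z\|_\infty$.

\vspace{2mm}
\noindent{\em First step: the weak limit.} By \eqref{eqv}, $DU_j=p_jDv_j+v_jDp_j$ is bounded in $L^2$. By Proposition \ref{Pr:est}, so is $S_j$. Along a subsequence, $S_j$ converges weakly and $v_j\rightharpoonup\tilde v$ weakly$^*$ in $L^\infty$. Then $U_j\rightharpoonup w\tilde v$ in $W^{1,2}$, and
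$$\Lambda_j=v_j\chi_j'LW_j+b_j(v_j-z)\rightharpoonup\one_\O\,\tilde v(Lw+g)-f=w\tilde v-f .$$
By Lemma \ref{Le:limit}, $w\tilde v$ is the weak solution $u$. Thus $\tilde v=v$ in $\O$, $u\in W^{2,2}(\O)$, and $\|D^2u\|\le\liminf\|S_j\|$.

\vspace{2mm}
\noindent{\em Second step: $v_j\to v$ in measure in $\O$.} Test the equation of $w$ with $u^2/(w+\sigma)$ and let $\sigma\to0$. This gives $\int_\O Dw\cdot(2vDu-v^2Dw)=\int_\O(wgv^2-u^2)$, and hence
$$\int fu=\|Du\|^2+\|u\|^2=\int_\O|Du-vDw|^2+\int_\O wgv^2 .$$
On the other hand, $p_jb_j\to wg$ in $L^1$, so \eqref{eqv} gives
$$\|p_jDv_j\|^2+\int wgv_j^2\to\int fu .$$
Since $p_jDv_j=DU_j-v_jDp_j\rightharpoonup Du-vDw$ in $L^2(\O)$, we get $\limsup\int wgv_j^2\le\int_\O wgv^2$. Together with weak convergence, this shows that $v_j\to v$ in $L^2(\O,wg\mu)$.

\vspace{2mm}
\noindent{\em Third step: conclusion.} By dominated convergence, $\|b_j(v_j-z)\|$, $\|v_j\chi_j'D^2W_j\|$ and $\|v_j\chi_j'LW_j\|$ tend to $\|gv-f\|$, $\|vD^2w\|$ and $\|u-gv\|$. Each of these is at most $\|f\|+\|\Gamma v\|$. Proposition \ref{Pr:est} gives
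$$\|D^2Rf\|\le8\big(\|f\|+\|\Gamma Rf/w\|\big).$$
This extends to all $f\ge0$, by applying it to $\min\{f,kg\}$ and using weak compactness. For general $f$, apply it to $f_+$ and $f_-$. Since $f_+^2+f_-^2=f^2$ and $(Rf_+)^2+(Rf_-)^2\le(R|f|)^2$, the constant becomes $8\sqrt2<12$.
\end{proof}

The choice $g=1$ settles the case of bounded data.

\begin{Corollary}
Let $\O$ be any open set. Then $Rf\in W^{2,2}(\O)$ for every $f\in L^\infty(\O)$ if and only if $R1\in W^{2,2}(\O)$. In this case $\|D^2Rf\|\le12(2+\|D^2R1\|)\|f\|_\infty$.
\end{Corollary}

For $L^2$ data we use Fan's minimax theorem \cite{Fan}. Let $\mathcal C$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal D$ be a convex set. Let $\Phi:\mathcal C\times\mathcal D\to\R$ be convex and lower semicontinuous in the first variable, and concave in the second. Then $\min_{\mathcal C}\sup_{\mathcal D}\Phi=\sup_{\mathcal D}\min_{\mathcal C}\Phi$.

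\begin{Theorem}\label{Th:iff}
For every open set $\O\subset X$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\O$ has maximal regularity.
\item[(ii)] There are an admissible $g$ and $K>0$ such that, with $w=Rg$,
$$\big\|\Gamma_g\,Rf/w\big\|\le K\|f\|\qquad\text{for all }f\in L^2(\O).$$
\item[(iii)] There are an admissible $g$ and $K>0$ such that, with $w=Rg$,
$$R(\Gamma_g^2/w)\le K^2g\qquad\text{a.e. in }\O .$$
\end{itemize}
Either of {\rm(ii)} and {\rm(iii)} implies $M(\O)\le12(1+K)$. If {\rm(i)} holds, then {\rm(ii)} and {\rm(iii)} hold with some $g\ge1$ and $K=2\sqrt{1+M(\O)^2}$.
\end{Theorem}
\begin{proof}
Assume (iii). Since $R$ preserves positivity, $(Rf)^2\le w\,R(f^2/g)$. By symmetry,
$$\int_\O\frac{\Gamma^2}{w^2}(Rf)^2\le\int_\O\frac{\Gamma^2}{w}R\Big(\frac{f^2}g\Big)=\int_\O\frac{f^2}gR\Big(\frac{\Gamma^2}w\Big)\le K^2\|f\|^2,$$
which is (ii). By Proposition \ref{Pr:comp}, (ii) implies (i) with $M(\O)\le12(1+K)$.

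Assume (i), and set $K^2=4(1+M(\O)^2)$. Let $\mathcal C=\{g\in L^2(\O):g\ge1,\ \|g\|\le2\}$, with the weak topology. Each $g\in\mathcal C$ is admissible, and $\|\Gamma_g\|\le K$. Let $\mathcal D$ be the cone of nonnegative elements of $L^\infty(\O)$, and define
$$\Phi(g,\varphi)=\int_\O\frac{R\varphi}{Rg}\,\Gamma_g^2-K^2\int_\O\varphi g .$$
This is finite because $R\varphi\le\|\varphi\|_\infty Rg$, and it is linear in $\varphi$. It is convex in $g$, since $(A,s,t)\mapsto(|A|^2+s^2)/t$ is convex for $t>0$. By Fatou's lemma it is lower semicontinuous in $g$ for the norm topology, hence also for the weak topology.

Given $\varphi\in\mathcal D\setminus\{0\}$, take $g=1+\varphi/\|\varphi\|\in\mathcal C$. Then $R\varphi\le\|\varphi\|Rg$ and $\int\varphi g\ge\|\varphi\|$. Therefore
$$\Phi(g,\varphi)\le\|\varphi\|\,\|\Gamma_g\|^2-K^2\|\varphi\|\le0 .$$
By the minimax theorem there is one $g\in\mathcal C$ such that $\Phi(g,\varphi)\le0$ for all $\varphi\in\mathcal D$. By the symmetry of $R$, this is (iii).
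\end{proof}

\section{Sets with mean curvature bounded from below}

Let $\kappa\ge0$. In this section we assume that there is a function $d$ such that
\begin{equation}\label{H}
d\in\Wz,\qquad d>0\ \text{ and }\ |Dd|=1\ \text{ a.e. in }\O,\qquad Ld\le\kappa\ \text{ in }\O .
\end{equation}
The model is the Cameron--Martin distance from $\O^c$, see Section \ref{Examples}. In general $Ld$ is not a function, so $d$ has to be regularized. The next lemma is the reason why regularization preserves the curvature bound.

\begin{Lemma}\label{Le:Hess}
Let $0\le F\in W^{1,2}$ satisfy $|DF|\le1$. Let $k,t>0$, $\tau=\sqrt{1-e^{-2t}}$ and $\phi=T_t(e^{-kF})$. Then, almost everywhere, $|D\phi|\le k\phi$ and
$$D^2\phi(e,e)\le\Big(k^2+\frac k\tau e^{-k^2\tau^2/2}\Big)\phi\qquad\text{for all }e\in H\text{ with }|e|=1 .$$
\end{Lemma}
\begin{proof}
By approximation we may assume that $F\in\F$, and work in $\R^n$. The gradient bound follows from $|DT_t\psi|\le T_t|D\psi|$. Fix $x$ and $e$, and put $a=k\tau$. In the formula for $T_t$, integrate first in the directions orthogonal to $e$, and then add the contributions of $ze$ and $-ze$. This gives
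$$\phi(x)=\int_0^\infty\Psi(z)e^{-z^2/2}dz,\qquad D^2\phi(x)(e,e)=\frac{e^{-2t}}{\tau^2}\int_0^\infty(z^2-1)\Psi(z)e^{-z^2/2}dz,$$
where $\Psi>0$ and $|\Psi'|\le a\Psi$. The function $\Psi(z)e^{-az}$ is nonincreasing, while $z^2-1$ is increasing. By Chebyshev's inequality for monotone functions, the mean of $z^2-1$ on $(0,\infty)$ for the weight $\Psi e^{-z^2/2}$ is at most its mean for the weight $e^{az-z^2/2}$. The latter is at most $a^2+ae^{-a^2/2}$, because
$$\int_0^\infty(z^2-1-a^2)e^{az-z^2/2}dz=\Big[-(z+a)e^{az-z^2/2}\Big]_0^\infty=a,\qquad\int_0^\infty e^{az-z^2/2}dz\ge e^{a^2/2}.$$
Dividing by $\tau^2$ gives the statement.
\end{proof}

\begin{Proposition}\label{Pr:smooth}
Assume \eqref{H}. For every $\delta\in(0,1)$ there is $\rho\in W^{2,2}$ such that $\rho\ge0$, $|D\rho|\le1$, $\|\rho-d\|\le\delta$, and a.e. on $\{\rho>\delta\}$
\begin{equation}\label{rho}
L\rho+\delta^{-1}(1-|D\rho|^2)\le\kappa+\delta,\qquad\M(\rho)\le(\kappa+\delta)|D\rho|^2 .
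\end{equation}
\end{Proposition}
\begin{proof}
Let $s=\delta/2$. Let $\beta$ be a smooth convex function on $[0,\infty)$, constant near $0$, with $\beta(r)=r$ for $r\ge s$. Set $F=\beta(d)$. Then $F\ge0$, $|DF|\le1$ and $|F-d|\le s$. For bounded $\zeta\in W^{1,2}$ we have $\beta'(d)\zeta\in\Wz$. So \eqref{H} gives $LF\le\kappa+\beta''(d)$ weakly in the whole of $X$.

For $k>1$ let $\psi=e^{-kF}$. Since $|DF|=1$ a.e. on $\{d\ge s\}$, we have, weakly in $X$,
\begin{equation}\label{psi}
L\psi\ge(k^2-\kappa k)\psi-Ck^2\one_{\{F\le s\}},\qquad C=1+\sup\beta'' .
\end{equation}
Choose $t$ so that $\tau=k^{-3/4}$, and set
$$\phi=T_t\psi,\qquad\rho=-k^{-1}\log\phi,\qquad m=T_tF .$$
By Jensen's inequality and \eqref{conc}, $m-k\tau^2/2\le\rho\le m$. Since $k\tau^2\to0$ and $t\to0$ as $k\to\infty$, we have $\|\rho-d\|\le\delta$ for large $k$. Also $\rho\ge0$, and $|D\rho|\le1$ by Lemma \ref{Le:Hess}. As $D^2\phi$ is bounded and $1/\phi\le e^{km}\in L^2$, we have $\rho\in W^{2,2}$.

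On $\{\rho>\delta\}$ we have $m>\delta$, and so $m-s\ge m/2$. If $16k\tau^2\le\delta$, then \eqref{conc} gives there
$$\frac{T_t\one_{\{F\le s\}}}{\phi}\le\exp\Big(km-\frac{m^2}{8\tau^2}\Big)\le\exp\Big(-\frac{\delta^2k^{3/2}}{16}\Big).$$
Apply $T_t$ to \eqref{psi}, and use Lemma \ref{Le:Hess} with $k^2\tau^2=\sqrt k$. For $k\ge1/\delta$ large enough we get, a.e. on $\{\rho>\delta\}$ and for all unit vectors $e\in H$,
$$L\phi\ge\big(k^2-k(\kappa+\delta/2)\big)\phi,\qquad D^2\phi(e,e)\le(k^2+k\delta/2)\phi .$$
Since $L\phi/\phi=k^2|D\rho|^2-kL\rho$, the first inequality gives the first part of \eqref{rho}. The two together give $\M(\phi)\ge-k(\kappa+\delta)\phi|D\phi|^2$. This is the second part, because $\M(\phi)=-(k\phi)^3\M(\rho)$.
\end{proof}

\begin{Theorem}\label{Th:curv}
Let $\O$ be an open set satisfying \eqref{H}. Then $\O$ has maximal regularity. For every $\lambda>0$ and $f\in L^2(\O)$, the weak solution of \eqref{Dir} satisfies
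\begin{equation}\label{main}
\|D^2u\|^2+(1+2\lambda)\|Du\|^2+\lambda^2\|u\|^2\le\Big(1+\frac{2\kappa\alpha}{\lambda}\Big)\|f\|^2,\qquad\alpha=\frac{\kappa+\sqrt{\kappa^2+4\lambda}}2 .
\end{equation}
\end{Theorem}
\begin{proof}
By density we may assume that $f$ is bounded.

\vspace{2mm}
\noindent{\em First step: the approximating problem.} Let $\alpha_\delta$ be the positive root of $\alpha_\delta^2-(\kappa+\delta)\alpha_\delta=\lambda$, with $\delta$ so small that $\alpha_\delta\le1/\delta$. Take $\rho$ from Proposition \ref{Pr:smooth}, and set
$$W=\lambda^{-1}\big(1-e^{-\alpha_\delta(\rho-2\delta)}\big)\in\W,\qquad\Sigma=\{\rho>\delta\},\qquad\gamma_\delta=\lambda^{-1}(\kappa+\delta)\alpha_\delta e^{\alpha_\delta\delta}.$$
Outside $\Sigma$, $W$ is bounded above by a negative constant. On $\Sigma$, \eqref{rho} gives $\M(W)\le\gamma_\delta|DW|^2$ and
$$\lambda W-LW=1+\lambda^{-1}e^{-\alpha_\delta(\rho-2\delta)}\big(\alpha_\delta^2|D\rho|^2-\alpha_\delta L\rho-\lambda\big)\ge1 .$$

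For $\eps\in(0,1)$ set $q=\lambda p-\chi'LW$ and $b=\max\{q,\chi'\}$. By \eqref{chi}, $q\ge\chi'(\lambda W-LW)\ge\chi'$ on $\Sigma$. Hence
$$0\le b-q\le\chi'(1+|LW|)\one_{\Sigma^c}.$$
Lemma \ref{Le:solve} with $z=\chi'f/b$ gives $v$ such that $|v|\le\|f\|_\infty$ and $\B v=bv-\chi'f$. Then
\begin{equation}\label{Lambda}
\Lambda=\lambda U-\chi'f+(b-q)v,\qquad\|(b-q)v\|=o(1).
\end{equation}
Here and in the next step, $o(1)$ refers to $\eps\to0$ with $\delta$ fixed.

\vspace{2mm}
\noindent{\em Second step: the estimate.} By \eqref{split}, $-\int U\Lambda\ge-\int ULU=\|DU\|^2$. Expanding $\|\Lambda-\lambda U\|^2$ and using \eqref{Lambda}, we obtain
\begin{equation}\label{e1}
\|\Lambda\|^2+2\lambda\|DU\|^2+\lambda^2\|U\|^2\le\|f\|^2+o(1).
\end{equation}
Since $q\le b$ and $\chi'\le b$, \eqref{flux} gives
$$\int v^2\chi''|DW|^2\le\int\big(2\chi'fv-2bv^2+(q-\lambda p)v^2\big)\le\int\chi'(2fv-v^2)\le\|f\|^2 .$$
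Outside $\Sigma$, $\chi''\to0$ uniformly. Therefore
\begin{equation}\label{e2}
2\int\chi'\chi''v^2\M(W)\le2\gamma_\delta\|f\|^2+o(1).
\end{equation}
Proposition \ref{Pr:est}, applied to $v+\|f\|_\infty$, shows that $\|\,|Dp|\,|Dv|\,\|$ is bounded uniformly in $\eps$. As $DW=0$ a.e. on $\{W=0\}$, dominated convergence gives
\begin{equation}\label{e3}
\Big|\int\chi\chi''vZ\cdot Dv\Big|\le\|f\|_\infty\big\|\,|Dp|\,|Dv|\,\big\|\,\Big\|\frac{\chi\chi''}{\chi'}(|D^2W|+|LW|)\one_{\{W\ne0\}}\Big\|=o(1).
\end{equation}
Inserting \eqref{e1}, \eqref{e2} and \eqref{e3} in \eqref{Reilly}, we conclude that
\begin{equation}\label{e4}
\|S\|^2+(1+2\lambda)\|DU\|^2+\lambda^2\|U\|^2\le(1+2\gamma_\delta)\|f\|^2+o(1).
\end{equation}

\vspace{2mm}
\noindent{\em Third step: conclusion.} Let $\delta_j\to0$, and choose $\eps_j\to0$ so that the errors in \eqref{Lambda} and \eqref{e4} tend to zero. Set $w=\lambda^{-1}(1-e^{-\alpha d})\in\Wz$. It is positive a.e. in $\O$, and $Lw\le-e^{-\alpha d}\le w$ in $\O$.

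We have $\rho_j\to d$ in $L^2$, and $|D\rho_j|\le1=|Dd|$ in $\O$. So $D\rho_j\to Dd$ weakly in $L^2$, and hence strongly in $L^2(\O)$. It follows that $p_j\to w$ in $L^2$, that $\chi_j'\to1$ in measure in $\O$, and that $Dp_j\to Dw$ in $L^2(\O)$.

By \eqref{e4}, along a subsequence $S_j$ converges weakly in $L^2$ and $U_j\rightharpoonup u$ in $W^{1,2}$. By \eqref{Lambda}, $\Lambda_j\rightharpoonup\lambda u-f$. Lemma \ref{Le:limit} shows that $u$ is the weak solution of \eqref{Dir} and belongs to $W^{2,2}(\O)$. Since $\gamma_{\delta_j}\to\kappa\alpha/\lambda$, \eqref{main} follows from \eqref{e4} by lower semicontinuity.
\end{proof}

For $\kappa=0$, estimate \eqref{main} is equivalent to
\begin{equation}\label{MT}
\|D^2u\|^2+\|Du\|^2\le\|Lu\|^2 .
\end{equation}
By \eqref{Boch}, equality holds for every $u\in W^{2,2}$ supported in a closed ball contained in $\O$. So the constant is then optimal in every open set. We do not claim optimality for $\kappa>0$.

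\section{Examples}\label{Examples}

In the first two examples $\O=\{G<0\}$, $\emptyset\ne\O\ne X$, and $G$ is as in Lemma \ref{Le:supp}(ii). We take
$$d(x)=\inf\{|h|:h\in H,\ G(x+h)\ge0\}=\inf\{|h|:h\in H,\ G(x+h)>0\}.$$
The two infima agree because $DG\ne0$ on $\{G=0\}$. The second shows that $d$ is finite and upper semicontinuous. Closed balls of $H$ are compact in $X$, so the first is attained and $d$ is lower semicontinuous. Thus $d$ is continuous, positive in $\O$, and $1$-Lipschitz along $H$. It decreases at unit speed toward a nearest point, so $|Dd|=1$ a.e. in $\O$. By Lemma \ref{Le:supp}, $d\in\Wz$.

Only the inequality $Ld\le\kappa$ in \eqref{H} remains to be checked. By Lemma \ref{Le:supp}(i) it is enough to use test functions that vanish outside a compact subset of $\O$.

\vspace{3mm}
\noindent{\em 1. Sets with $C^2$ boundary.} Let $G\in C^2(X)$. The exterior normal and the Gaussian mean curvature of $\partial\O$ are
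$$\nu=\frac{DG}{|DG|},\qquad\K=\frac{LG-D^2G(\nu,\nu)}{|DG|}=\frac{\M(G)}{|DG|^3}.$$
No uniform bound on $G$ or on its derivatives is needed in the next statement.

\begin{Proposition}\label{Pr:C2}
If $\K\ge-\kappa$ on $\partial\O$, then \eqref{H} holds. Moreover, all weak solutions are in $W^{2,2}(\O)$ and satisfy \eqref{MT} if and only if $\K\ge0$ on $\partial\O$.
\end{Proposition}
\begin{proof}
We use upper barriers, as in Calabi's proof of the Laplacian comparison theorem, and glue them by Richberg's method. Let $x_0\in\O$, and let $y_0=x_0+d(x_0)e$ be a nearest point of $\O^c$. Then $e=\nu(y_0)$. The equation $G(x+\psi(x)e)=0$ defines a $C^2$ function $\psi$ near $x_0$, with $\psi\ge d$ and $\psi(x_0)=d(x_0)$. Let $\pi$ be the orthogonal projection of $H$ on $e^\perp$. Differentiation gives
$$\psi'(x_0)=-\frac{G'(y_0)}{|DG(y_0)|},\qquad D^2\psi(x_0)=-\frac{\pi D^2G(y_0)\pi}{|DG(y_0)|}.$$
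Hence $L\psi(x_0)=-\K(y_0)-d(x_0)<\kappa$.

Fix $\eps>0$. For small $r,\sigma>0$, the function $\tilde\psi=\psi+\sigma(\|x-x_0\|_X^2-r^2/2)$ satisfies $L\tilde\psi<\kappa$, $|D\tilde\psi|\le2$ and $\tilde\psi\ge d-\eps$ in $B(x_0,r)\subset\O$. Set $\tilde\psi=+\infty$ outside this ball. Then $\tilde\psi(x_0)<d(x_0)$, and $\tilde\psi>d$ where $\|x-x_0\|_X>r/\sqrt2$.

Cover a given compact set $A\subset\O$ by finitely many open sets $\{\tilde\psi_i<d\}$, and let $d_\eps=\min\{d,\min_i\tilde\psi_i\}$. Then $d_\eps\in W^{1,2}$, $|Dd_\eps|\le2$ and $|d_\eps-d|\le\eps$. Near each point of $A$, $d_\eps$ is the minimum of finitely many $C^2$ functions satisfying $L\tilde\psi_i<\kappa$. A minimum of weak supersolutions is a weak supersolution. So, by a partition of unity, $\int(Dd_\eps\cdot D\zeta+\kappa\zeta)\ge0$ for every nonnegative $\zeta\in W^{1,2}$ that vanishes outside $A$. Letting $\eps\to0$ proves \eqref{H}. In particular, $\K\ge0$ implies \eqref{MT}.

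Conversely, suppose that $\K(y_0)<0$. Choose a small ball $B$ centered at $y_0$ and $W\in\W$ equal to $-G$ in $B$. For a suitable $k$, a suitable sign and some $c>0$, we have $\M(W)\ge\pm cD_kW>0$ in $B$. Let $v\in C_b^2(X)$ be supported in $B$, with $v(y_0)=1$. Then $u=W_+v$ is in $\Wz$ and $Lu\in L^2(\O)$, so $u$ is a weak solution.

Each line parallel to $e_k$ meets $B\cap\partial\O$ at most once, so this set is negligible. Let $\eps\to0$ in \eqref{Reilly}. The last integral tends to zero, and we obtain
$$\|D^2u\|^2+\|Du\|^2-\|Lu\|^2\ge\pm c\lim_{\eps\to0}\int v^2D_k\big((\chi')^2\big)=\pm c\int_\O D_k^*(v^2).$$
Compute the right-hand side along the lines parallel to $e_k$. A line that crosses $\partial\O$ in $B$ contributes $cv^2$ times the Gaussian density at the crossing point, and the other lines contribute zero. All lines passing near $y_0$ cross $\partial\O$ near $y_0$. So the right-hand side is positive, and \eqref{MT} fails.
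\end{proof}

\vspace{2mm}
\noindent{\em 2. The sets of Da Prato and Lunardi.} Let $G_n=G\circ P_n$ and $\O_n=\{G_n<0\}$.

\begin{Proposition}
Assume that, for large $n$, $G_n\in C^2(X)$, $DG_n\ne0$ on $\{G_n=0\}$, and the Gaussian mean curvature $\K_n$ of $\partial\O_n$ is at least $-\kappa$. Then \eqref{H} holds.
\end{Proposition}
\begin{proof}
Let $d_n$ be the distance function of $\O_n$. If $G(x+h)>0$, then $G_n(x+h)>0$ for large $n$. So $\limsup d_n(x)\le d(x)$. If $G_n(x+h_n)\ge0$ with $|h_n|=d_n(x)$, any subsequence of $(h_n)$ has a cluster point $h$ in $X$, and $G(x+h)\ge0$. So $\liminf d_n(x)\ge d(x)$.

Since $|Dd_n|\le1$, the Poincar\'e inequality and pointwise convergence give $d_n\rightharpoonup d$ in $W^{1,2}$. Every compact subset of $\O$ is contained in $\O_n$ for large $n$, and $Ld_n\le\kappa$ in $\O_n$ by Proposition \ref{Pr:C2}. The inequality passes to the limit.
\end{proof}

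The function $\mathcal H_n$ of \cite{DPL13} equals $-\K_n/|DG_n|$. It is assumed there that $\mathcal H_n\le c$, that $|DG|\le a$ near the boundary, and that $P_{k_0}DG\ne0$ on the boundary for some $k_0$. The continuity of $G$ and $DG$ is used in the proofs of that paper. So the proposition applies with $\kappa=ac$, and \cite[Thm.~4.5]{DPL13} follows from Theorem \ref{Th:curv} and Lemma \ref{Le:supp}.

\vspace{3mm}
\noindent{\em 3. Edges and corners.} If $\O_1$ and $\O_2$ satisfy \eqref{H} with functions $d_1,d_2$, then $\O_1\cap\O_2$ satisfies it with $\min\{d_1,d_2\}$ and the same $\kappa$. Hence \eqref{main} holds in any finite intersection of $C^2$ sets with $\K\ge-\kappa$. The constant does not depend on the number of sets or on the angles between their boundaries.

For instance, let $G=r^2-\|x-x^0\|_X^2$. Then $D^2G\le0$, and $LG\ge2r(r-\|x^0\|_X)-2\,\Tr Q$ on $\{G=0\}$. So \eqref{MT} holds in the complement of any finite union of closed balls whose centers and radii satisfy $r(r-\|x^0\|_X)\ge\Tr Q$.

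\vspace{3mm}
\noindent{\em 4. Singular level sets.} Theorem \ref{Th:iff} also applies when $DG$ vanishes somewhere on the boundary and the curvature has no lower bound.

\begin{Proposition}
Let $G\in W^{2,2}$ be continuous, and let $\O=\{G<0\}$. Assume that, for some $c,C>0$,
$$LG-G\ge c,\qquad|D^2G|+|LG|\le C(1+|G|)\qquad\text{a.e. in }\O .$$
Then $\O$ has maximal regularity.
\end{Proposition}
\begin{proof}
The function $w=(-G)_+$ is the limit in $W^{1,2}$ of $(-G-\delta)_+$ as $\delta\to0$. So $w\in\Wz$ by Lemma \ref{Le:supp}(i). Thus $w=Rg$, where $g=LG-G\ge c$ is admissible. We have $w\ge cR1$ and $\Gamma_g\le(C+1)(1+w)$. Condition (ii) of Theorem \ref{Th:iff} therefore follows from
$$\|Rf/R1\|\le2\|f\| .$$
This is a form of Hopf's maximal inequality, and it is enough to prove it for bounded $f\ge0$. Let $v=Rf/R1$ and $t>0$. Test the equation of $u=R(f-t)$ with $\min\{u_+/\delta,1\}$ and let $\delta\to0$. We get $\int_{\{v>t\}}(f-t)\ge0$. Integration over $t>0$ gives $\|v\|^2\le2\int fv$.
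\end{proof}

Let $\dim X\ge3$, and take $G(x)=\theta x_1^2-\|x\|_X^2$ with $\theta\lambda_1>\Tr Q$. Then $\O$ is the complement of a double cone. The Hessian $D^2G$ is constant and $LG=2(\theta\lambda_1-\Tr Q)-2G$, so $\O$ has maximal regularity. At the boundary points $x\ne0$ in the plane spanned by $e_1$ and $e_2$, the Gaussian mean curvature is
$$\K(x)=-\frac2{|DG(x)|}\sum_{k\ge3}\lambda_k,$$
which tends to $-\infty$ at the vertex.

\end{document}
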